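# Analytical solution of the co-quantum dynamics model of the multi-stage Stern–Gerlach experiment by Frisch and Segrè, with and without nuclear back-action

Claude

*Autonomous unpublished manuscript*

## Abstract

Co-quantum dynamics (CQD) has been compared with the Frisch–Segrè experiment through Monte Carlo simulations and an approximate formula, all of which hold the polar angle of the nuclear moment fixed. We solve the Schrödinger version of this model exactly. Throughout the experimental range, the fraction of spin flip reduces to one elementary integral with explicit error bounds. At high wire current $I$, we prove that the fraction decays as $(\ln I/I)^2$, whereas the approximate formula decays exponentially in $I^3$. We then remove the fixed-angle assumption and let the nuclear moment obey its CQD equation of motion. The fraction then tends to exactly $1/9$. Its vanishing at high current is therefore a product of the fixed-angle assumption and does not follow from the CQD torque equations.

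## Keywords

Stern–Gerlach experiment, spin flip, co-quantum dynamics, Landau–Zener transition, adiabatic invariant

## Introduction

Frisch and Segrè placed two Stern–Gerlach (SG) magnets [1] on either side of an inner rotation (IR) chamber, where the field of a wire nearly cancels a remnant field [2]. As the wire current grows from 0.01 A to 0.5 A, the observed fraction of spin flip rises to about 31% and returns to nearly zero. Majorana's formula [3] increases monotonically, and so does Rabi's hyperfine correction [4]. Numerical solutions of the von Neumann equation with the reported fields also miss the decline [5].

Wang introduced CQD to account for the whole curve [6]. In CQD, the nuclear moment is a classical vector whose polar angle decides the outcome of each measurement. Wang's closed form replaces this angle by its mean and attributes the decline to a factor $\exp(-cI^3)$. He, Titimbo, Garrett, Kahraman, and Wang sampled the nuclear orientation and integrated the Schrödinger equation numerically, obtaining a coefficient of determination of 0.95 [7]. Titimbo et al. obtained 0.945 from the Bloch equation with a variable nuclear precession rate [8]. Both simulations freeze the nuclear polar angle. Mathematically, the model of [7] is a Landau–Zener problem with a static and a rotating coupling. Related problems with oscillating couplings have been analyzed in the limits of slow and fast driving [9], [10].

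Here, we replace the simulation of [7] by a solution with controlled error, determine its high-current law, and solve the high-current limit without freezing the nucleus. The exact amplitude is derived with the analytic continuation of Zakharov and Shabat [11] and a kernel analogous to Simon's $A$-function [12]. Its constant term and its lack of negative powers are Floquet counterparts of the Brundobler–Elser formula [13] and the no-go rule [14]. The analysis of the moving nucleus combines angular momentum balance with the classical method of adiabatic invariants [15].

## Method

We adopt the setting of [7]. An atom with speed $v$ crosses the field $(0,Gz_a,Gvt)$, where $G=2\pi B_r^2/(\mu_0I)$. The nucleus exerts a field of magnitude $B_n$ on the electron, and the electron exerts a field of magnitude $B_e$ on the nucleus. Time is measured by $\tau=\frac12\sqrt{|\gamma_e|Gv}\,t$, and the parameters are

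$$a^2=\frac{|\gamma_e|Gz_a^2}{v},\qquad \kappa=\frac{|\gamma_e|B_n^2}{Gv},\qquad w=\frac{2\gamma_nB_e}{\sqrt{|\gamma_e|Gv}}=\frac23\sqrt\kappa .\tag{1}$$

The last equality holds because $|\gamma_e|B_n/(\gamma_nB_e)=3$ is the ratio of the nuclear and electron spins of $^{39}$K. The constants of [7] give $\kappa=3.524\,I/\mathrm A$ and $a\sqrt\kappa=0.2747$.

We describe the polar angles by $p=\sin^2(\theta_e/2)$ and $u=\sin^2(\theta_n/2)$. After the first magnet, the nuclear azimuth is uniform, and $u$ has density $2u$ on $[0,1]$. The electron approaches the null point with $p=1$, having reversed above the wire [7], [8]. By the CQD branching condition, the second magnet records a flip when $p>u$. We write $W$ for the probability of this event.

**Frozen nucleus.** In [7], $u$ is constant and the nuclear azimuth advances at the rate $w$. The longitudinal nuclear field only shifts the origin of $\tau$. With $b=2\sqrt{\kappa u(1-u)}$, the Schrödinger equation is

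$$f'=-i\bar q\,g,\qquad g'=4i\tau g-iqf,\qquad q(\tau)=a+b\,e^{i(w\tau-\chi)},\tag{2}$$

where $\chi$ is uniform. The solution starts from $(f,g)=(1,0)$ in the remote past, and $p=|f(+\infty)|^2$. Eliminating $g$ gives Eq. (16) of [7] with $k_0=a^2$, $k_1=b^2$, and $\phi_{n0}=\pi/2-\chi$. For the factor $z_a^2$ in $k_0$ and the direction of the flip inequality, we follow the code of [7] where it differs from the printed equations.

We abbreviate

$$k=a^2+b^2,\qquad \beta=ab,\qquad \varepsilon=w^2/16,\qquad x=\varepsilon(a+b)^2 .\tag{3}$$

Taking $\chi=0$ in $q$, define $A_1(\tau,s)=q(\tau-s)$ and

$$A_N(\tau,s)=\sum_{l=1}^{N-1}\iint_{\substack{s_1,s_2\ge0\\ s_1+s_2\le s}}e^{4is_1s_2}\,\bar q(\tau_*)A_l(\tau_*,s_1)A_{N-l}(\tau_*,s_2)\,ds_1ds_2,\tag{4}$$

where $\tau_*=\tau-s+s_1+s_2$. Let $\Gamma_{N,j}(s)$ be the coefficient of $e^{-ijw\tau}$ in $\bar q(\tau)A_N(\tau,s)$. For $j\ge1$, set

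$$D_{N,j}=e^{-2ij^2\varepsilon}\,\Gamma_{N,j}(jw/4),\qquad D_j=\sum_{N\ge j}D_{N,j}.\tag{5}$$

**Theorem 1.** For all $a,b\ge0$ and $w>0$, the sums in Eq. (5) converge, and $p=|F(e^{i\chi})|^2$, where $F(\zeta)=\sum_{j\ge0}c_j\zeta^j$ is entire and

$$c_0=e^{-\pi k/4},\qquad c_j=-\frac{\pi}{2j}\sum_{l=1}^{j}l\,D_l\,c_{j-l}.\tag{6}$$

If $x\le e^{-2}$, then also

$$-\frac2\pi\ln p=k+2\,\mathrm{Re}\sum_{N\ge1}\sum_{j=1}^ND_{N,j}e^{ij\chi},\qquad \sum_{j=1}^N|D_{N,j}|\le\frac{\beta\,e^{2N}x^{N-1}}{2\pi N^3}.\tag{7}$$

The proof is in Appendices A and B. For $b=0$, the theorem reduces to Majorana's $p=e^{-\pi a^2/2}$.

**Moving nucleus.** Let $\mathbf e$ and $\mathbf n$ be unit vectors along the two moments. As in [7], [8], we omit the induction term inside the IR chamber. Without the constraint $\dot\theta_n=0$, the CQD equations of motion [6], [8] are

$$\mathbf e'=(\boldsymbol\Omega+3w\mathbf n)\times\mathbf e,\qquad \mathbf n'=-(\delta\boldsymbol\Omega+w\mathbf e)\times\mathbf n,\qquad \boldsymbol\Omega=(0,2a,4\tau),\tag{8}$$

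with $\delta=\gamma_n/|\gamma_e|=7.1\times10^{-5}$. We follow Eq. (8) from $\tau_0$ to $\tau_1$, starting with $\mathbf e=-\hat{\mathbf z}$ and with $u=u_0$ distributed as above.

## Results

**Fraction of spin flip in the experimental range.** Since $b\le\sqrt\kappa$, we have $x\le(0.2747+\kappa)^2/36$. This is below $e^{-2}$ for $I\le0.54$ A, so Eq. (7) covers every atom at every experimental current.

The first term is $D_{1,1}=\beta e^{-2i\varepsilon}$. For $N=2$, we substitute $(s_1,s_2)=\frac w4(X,Y)$ in Eq. (4) and collect harmonics:

$$D_{2,1}=\varepsilon\beta e^{-2i\varepsilon}\iint_{X+Y\le1}e^{4i\varepsilon XY}\Big[a^2\big(1+e^{4i\varepsilon(1-X-Y)}\big)+b^2\big(e^{-4i\varepsilon X}+e^{-4i\varepsilon Y}\big)\Big]dX\,dY,$$

$$D_{2,2}=\varepsilon\beta^2e^{-4i\varepsilon}\iint_{X+Y\le2}e^{4i\varepsilon(X-1)(Y-1)}\,dX\,dY,$$

where $X,Y\ge0$. Reflections combine the triangles into squares. Writing $\langle\cdot\rangle$ for the mean over the unit square, we obtain

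$$D_{2,1}=\varepsilon\beta e^{-2i\varepsilon}\big\langle a^2e^{4i\varepsilon XY}+b^2e^{-4i\varepsilon XY}\big\rangle,\qquad D_{2,2}=2\varepsilon\beta^2e^{-4i\varepsilon}\langle\cos4\varepsilon XY\rangle .\tag{9}$$

Because $\langle4\varepsilon XY\rangle=\varepsilon$, replacing the exponentials and the cosine inside the means by 1 costs at most $\beta\varepsilon^2(k+2\beta)=\beta\varepsilon x$ in total. By Eq. (7), the terms with $N\ge3$ contribute at most $\beta x^2\frac{e^6}{2\pi}\sum_{N\ge3}N^{-3}<5\beta x^2$. Hence

$$\Big|\frac2\pi\ln\frac1p-\Lambda\big(\cos(\chi-2\varepsilon)\big)\Big|\le\rho,\qquad \rho=2\beta x(\varepsilon+5x),\tag{10}$$

$$\Lambda(c)=k+2\beta(1+\varepsilon k)\,c+4\varepsilon\beta^2(2c^2-1).\tag{11}$$

The quadratic $\Lambda$ increases on $[-1,1]$, since $8\varepsilon\beta\le2x<1$. A flip occurs when $\ln(1/p)<\ln(1/u)$, and $\cos(\chi-2\varepsilon)<c$ has probability $\arccos(-c)/\pi$. This proves the following result.

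**Theorem 2.** Let $I\le0.54$ A. Let $c_\pm(u)\in[-1,1]$ solve $\Lambda(c)=\frac2\pi\ln\frac1u\pm\rho$, taking the nearer endpoint when the right side lies outside the range of $\Lambda$. With the nucleus frozen,

$$W_-\le W\le W_+,\qquad W_\pm=\frac2\pi\int_0^1u\,\arccos\!\big[-c_\pm(u)\big]\,du .\tag{12}$$

Retaining more terms of Eq. (7) reduces the error in $\ln p$ geometrically. Table 1 lists the error bound of Eq. (10) and the central value of Eq. (12).

**Table 1.** Frozen-nucleus model at the experimental currents. The error row bounds $\pi\rho/2$ for all nuclear orientations. The last row is a hand quadrature of Eq. (12) with $\rho=0$; it is illustrative and is not used in any proof.

| $I$ (A) | 0.01 | 0.02 | 0.03 | 0.05 | 0.1 | 0.2 | 0.3 | 0.5 |
|---|---|---|---|---|---|---|---|---|
| Error in $\ln p$ | 0.00004 | 0.00006 | 0.00009 | 0.0002 | 0.0007 | 0.004 | 0.012 | 0.063 |
| $W$ (%) | 0.14 | 5.4 | 15 | 27 | 35 | 24 | 9.1 | 3.9 |

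The bounds also show that the model does not reach the nearly zero fraction observed at 0.5 A. At this current:

- For $u\le0.13$, we have $\Lambda(1)+\rho<1.24$ and $\frac2\pi\ln\frac1u>1.29$, so every atom flips.
- For $u\le0.17$, we have $\Lambda(0)+\rho\le k+\rho<1.06$ and $\frac2\pi\ln\frac1u>1.12$, so at least half of the atoms flip.

Both checks need only be made at the largest $u$, by monotonicity. Thus $W\ge(0.13^2+0.17^2)/2>2.2\%$.

**High current with the nucleus frozen.** The decline of $W$ is algebraic.

**Theorem 3.** With the nucleus frozen, as $I\to\infty$,

$$W=\big(1+o(1)\big)\left(\frac{\ln\kappa}{2\pi\kappa}\right)^2 .\tag{13}$$

The proof is in Appendix C. The atoms that still flip are those whose nuclear moment lies close to the $+z$-axis, where its transverse field is weak. Replacing $\theta_n$ by its mean discards these atoms. The formula of [6], with its factor $\exp(-cI^3)$, therefore does not give the high-current behavior of the model of [7].

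**High current with the nucleus moving.** Releasing the nuclear polar angle changes the limit itself.

**Theorem 4.** Let the moments obey Eq. (8).

(i) For any $\tau_0<\tau_1$ and any current with $3.73a<1$,

$$W\ge\tfrac19(1-3.73a)^2 .\tag{14}$$

(ii) If $I\to\infty$ with $-\tau_0/w\to\infty$ and $\tau_1/w\to\infty$, then $W\to1/9$.

If the branching condition uses the initial nuclear angle, as in Eq. (19) of [7], both statements hold with $1/16$ in place of $1/9$.

*Proof of (i).* Define the total angular momentum $\mathbf J=3\mathbf n-\mathbf e$ and the total moment $\mathbf m=\mathbf e+3\delta\mathbf n$. The internal torques in Eq. (8) cancel, leaving $\mathbf J'=-\boldsymbol\Omega\times\mathbf m$. In particular,

$$J_y'=-4\tau m_x,\qquad J_z'=2am_x .$$

For $L>0$, set $\xi(\tau)=a\,\mathrm{sgn}(\tau)/[2\max(|\tau|,L)]$. Then

$$J_z'=(2a-4\tau\xi)\,m_x-\xi J_y' .$$

The factor $2a-4\tau\xi$ is nonnegative, vanishes for $|\tau|\ge L$, and has integral $2aL$. The function $\xi$ vanishes at infinity and has total variation $2a/L$. Integrating the last term by parts over any time interval gives

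$$|\Delta J_z|\le2aL(1+3\delta)+\frac{2a}{L}\sup|J_y| .\tag{15}$$

Now let $d=(4-J_z)/2=1+3u-p$, whose initial value is $3u_0$. While $d\le1$, we have $J_z\ge2$, and $|\mathbf J|\le4$ gives $|J_y|\le2\sqrt3$. Minimizing Eq. (15) over $L$ yields

$$|\Delta d|\le2a\sqrt{2\sqrt3\,(1+3\delta)}<3.73a .$$

If $3u_0+3.73a<1$, then $d$ never reaches 1. Consequently $p-u=1-d+2u>0$, and the atom flips. Since $\Pr(u_0<y)=y^2$, Eq. (14) follows. For the alternative branching condition, $p\ge1-d>u_0$ whenever $4u_0+3.73a<1$. ∎

Part (ii) is proved in Appendix D. The bound in Eq. (14) is 0.58% at 0.5 A and 6.3% at 5 A, and it increases with the current toward the exact limit.

## Discussion and conclusion

Theorem 4 has a simple interpretation. At high current, the transverse external field is weak, so the electron must exchange angular momentum with the nucleus to follow the reversing field. A complete reversal raises $\cos\theta_n$ by $2/3$. This is impossible when $u_0<1/3$, which holds for one ninth of the selected atoms. The same obstruction acts on the stretched hyperfine state in Rabi's treatment and produces its plateau of $1/4$ [4]. Freezing $\theta_n$ removes the obstruction by giving the nucleus an unlimited supply of angular momentum. The constraint can be imposed as a postulate [6], [8], but it is not an approximation to Eq. (8) in this regime.

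All four theorems concern the single-speed quadrupole model used in [7], and the high-current limits are limits of that model. They do not improve its fit to the data. For the moving nucleus at the experimental currents, we have only the bound in Eq. (14), which is informative above 0.3 A. Nor do we identify the physical cause of the observed decline.

In conclusion, the frozen-nucleus CQD model has an exact solution, an elementary flip fraction with error bounds at all experimental currents, and the high-current law $(\ln I/I)^2$. With the nuclear torque restored, the high-current limit is $1/9$. The agreement reported at high current thus tests the fixed-angle postulate and cannot be credited to the CQD torque equations alone.

## Data availability

No experiments or simulations were performed. All numbers follow from the displayed formulas and the constants in [7], [8].

## Appendix A: Behavior at large times

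We extend Eq. (2) to complex $\zeta=e^{i\chi}\ne0$ by setting $q=a+b\zeta^{-1}e^{iw\tau}$ and replacing $\bar q$ with $\tilde q=a+b\zeta e^{-iw\tau}$. Substitute

$$\begin{pmatrix}f\\g\end{pmatrix}=\begin{pmatrix}1&\tilde R\\R&1\end{pmatrix}\mathbf y,\qquad R=\frac q{4\tau}+\frac{q'}{16i\tau^2},\qquad \tilde R=-\frac{\tilde q}{4\tau}+\frac{\tilde q'}{16i\tau^2}.$$

Direct differentiation gives

$$\mathbf y'=\Big[\mathrm{diag}\Big(-\frac{iq\tilde q}{4\tau},\ 4i\tau+\frac{iq\tilde q}{4\tau}\Big)+O(\tau^{-2})\Big]\mathbf y .\tag{A1}$$

The product $q\tilde q$ is periodic with the real mean $k$. The diagonal system therefore has bounded solutions with bounded inverses, and the remainder is integrable. For data $(1,0)$ at $-T_1$, it follows that

$$f(T_2)=(T_2/T_1)^{-ik/4}\big[F(\zeta)+o(1)\big]\qquad(T_1,T_2\to\infty),\tag{A2}$$

locally uniformly in $\zeta$. This defines a function $F$ that is holomorphic for $\zeta\neq0$, with $p=|F(e^{i\chi})|^2$.

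For $|\zeta|=1$, the diagonal part of Eq. (A1) is imaginary. With $M=1+a+b+w$, the remainder is $O(M^3/\tau^2)$ for $|\tau|\ge M$. Evolution on either side of $[-L,L]$, for $L\ge M^3$, therefore differs from a diagonal unitary matrix by $O(M^3/L)$.

## Appendix B: Proof of Theorem 1

**Bounds on the kernel.** The moduli of the Fourier coefficients of $A_N(\cdot,s)$ are bounded by the corresponding coefficients of

$$\frac{s^{2N-2}}{N!\,(N-1)!}\,q^N\bar q^{\,N-1}.\tag{B1}$$

This follows from Eq. (4) by induction. Time shifts and the exponential contribute factors of modulus one. The scalar prefactor equals $C_{N-1}s^{2N-2}/(2N-2)!$, where $C_{N-1}$ is a Catalan number, and the double integral reproduces the recursion $C_{N-1}=\sum_lC_{l-1}C_{N-l-1}$.

Hence $A=\sum_NA_N$ converges, as do the sums in Eq. (5). By Eq. (4),

$$(\partial_\tau+\partial_s)A=\bar q\int_0^se^{4is_1(s-s_1)}A(\tau,s_1)A(\tau,s-s_1)\,ds_1,\qquad A(\tau,0)=q.\tag{B2}$$

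The harmonics of $A_N$ have order at most $N$. Equations (B1) and (B2) thus bound $A$, $\partial_\tau A$, and $\partial_sA$ by a constant times $e^{3(a+b)s}$, in the norm given by the sum of the moduli of the Fourier coefficients.

**Complex detuning.** In Eq. (2), set $\chi=0$ and replace $4i\tau$ with $4i(\tau+\lambda)$. Let $F_T(\lambda)$ be $f(T)$ for data $(1,0)$ at $-T$. Since $(|f|^2+|g|^2)'=-8\,\mathrm{Im}\lambda\,|g|^2$, the evolution is a contraction for $\mathrm{Im}\lambda\ge0$. In particular, the entire function $F_T$ is bounded by 1 there.

For $\mathrm{Im}\lambda>a+b$, define

$$r(\tau)=-i\int_0^\infty A(\tau,s)\,e^{-2is^2+4i(\tau+\lambda)s}\,ds .$$

Integration by parts in $s$ shows that $r=O(1/|\tau|)$. Together with Eq. (B2), it also gives

$$r'=4i(\tau+\lambda)r-iq+i\bar qr^2,$$

which is the Riccati equation for $g/f$. Thus $(1,r)\exp(-i\int_{-T}^\tau\bar qr)$ solves the linear system. Its initial value differs from $(1,0)$ by $O(1/T)$, so contractivity gives

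$$F_T(\lambda)=\exp\Big(-i\int_{-T}^T\bar qr\,d\tau\Big)+O(1/T).$$

Let $\varphi_j(s)=e^{-2is^2+4i\lambda s}\sum_N\Gamma_{N,j}(s)$. The exponent equals

$$-\sum_{j\in\mathbb Z}\int_0^\infty\varphi_j(s)\,\frac{2\sin[T(4s-jw)]}{4s-jw}\,ds .$$

The $\varphi_j$ are integrable and have summable total variations. Because the sine integral is bounded, Dirichlet's theorem applies term by term. The limit of the $j$th integral is $\frac\pi2\varphi_j(jw/4)$ for $j>0$, $\frac\pi4\varphi_0(0)=\frac{\pi k}4$ for $j=0$, and zero for $j<0$. With $\zeta=e^{iw\lambda}$, we obtain

$$\lim_{T\to\infty}F_T(\lambda)=\exp\Big(-\frac{\pi k}4-\frac\pi2\sum_{j\ge1}D_j\zeta^j\Big).\tag{B3}$$

**Return to real detuning.** For real $\lambda$, a shift of time and Eq. (A2) give $F_T(\lambda)\to F(e^{iw\lambda})$. Each $F_T$ is the Poisson integral of its boundary values. Writing the Laurent series $F=\sum_{j\in\mathbb Z}c_j\zeta^j$, dominated convergence gives

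$$\lim_{T\to\infty}F_T(\lambda)=\sum_{j\ge0}c_j\zeta^j+\sum_{j<0}c_j\bar\zeta^{\,|j|}\qquad(\mathrm{Im}\lambda>0).$$

Comparison with Eq. (B3) forces $c_j=0$ for $j<0$. Hence $F$ is entire and equals the right side of Eq. (B3) near zero. Differentiating this identity yields Eq. (6).

**Convergence of the logarithm.** Let $m_{N,j}$ be the coefficient of $\zeta^j$ in $[k+\beta(\zeta+\zeta^{-1})]^N$. Equation (B1) gives

$$|D_{N,j}|\le\frac{(j^2\varepsilon)^{N-1}m_{N,j}}{N!\,(N-1)!}.$$

Applying $(\zeta\partial_\zeta)^2$ to this Laurent polynomial at $\zeta=1$ gives $\sum_{j\ge1}j^2m_{N,j}=N\beta(a+b)^{2N-2}$. Since $j^{2N-2}\le N^{2N-4}j^2$ for $1\le j\le N$,

$$\sum_{j=1}^N|D_{N,j}|\le\beta x^{N-1}\frac{N^{2N-2}}{(N!)^2}\le\frac{\beta e^{2N}x^{N-1}}{2\pi N^3}$$

by Stirling's inequality. For $x\le e^{-2}$, the series in Eq. (B3) converges absolutely on the closed unit disk. The identity with $F$ extends there, which proves Eq. (7). ∎

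## Appendix C: Proof of Theorem 3

Here $a=O(\kappa^{-1/2})$, $aw$ is constant, and $b\le3w/2$. All constants below are independent of $u$, $\chi$, and $\kappa$.

**Comparison with $a=0$.** In the frame rotating with the nucleus, and with $s=\tau-w/4$, the Hamiltonian is $H_0+V$ up to a scalar, where

$$H_0=2s\sigma_z+b\sigma_x,\qquad V=ae^{i(w\tau-\chi)}\sigma_++\text{h.c.}$$

The gap of $H_0$ is $E=\sqrt{16s^2+4b^2}$. Decompose $\sigma_+=X_{-1}+X_0+X_1$, with $[H_0,X_\mu]=\mu EX_\mu$. Each $X_\mu$ has bounded norm and bounded total variation, because the eigenaxis turns monotonically through $\pi$. Moreover, $\|X_0\|=b/E$.

Let $\mathcal N$ be the set where $|E-w|<1$. Its length is at most $\sqrt w$. If $b\le w/4$, its length is bounded, since $|E'|\ge3$ on $\mathcal N$ for large $w$. Outside $\mathcal N$, put

$$Y_+=-ae^{i(w\tau-\chi)}\sum_\mu\frac{X_\mu}{w+\mu E},\qquad Y=Y_+-Y_+^\dagger .$$

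Then $V=iY'-[H_0,Y]+Z$, where $Z$ contains only the derivatives of $X_\mu/(w+\mu E)$. Because $E$ is monotone on each half-line, $\sup\|Y\|$ and $\int\|Z\|$ are $O(a)$. For $|s|>w$, we have $\|Y\|=O(a/|s|)$. On $|\tau|\le L=\kappa^2$, therefore,

$$a\int\|Y\|\,d\tau=O\big(a^2(w+\ln L)\big)=O(a).$$

Let $U$ and $U_0$ be the propagators of $H_0+V$ and $H_0$ starting at $-L$, and let $S=U_0^\dagger U$. Then $\|S'\|\le a$, and outside $\mathcal N$,

$$iS'=\big[i(U_0^\dagger YU_0)'+U_0^\dagger ZU_0\big]S .$$

Integrating by parts on the at most three intervals outside $\mathcal N$ gives $\|S-1\|=O\big(a(1+|\mathcal N|)\big)$. By Appendix A, the times $|\tau|>L$ add $O(\kappa^{-1/2})$. Using the exact result for $a=0$, we conclude that

$$\big|\sqrt p-e^{-\pi b^2/4}\big|\le\Delta,\qquad\Big|\sqrt{1-p}-\sqrt{1-e^{-\pi b^2/2}}\Big|\le\Delta,\tag{C1}$$

where $\Delta=O(\kappa^{-1/2})$ for $b\le w/4$ and $\Delta=O(\kappa^{-1/4})$ otherwise.

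**Counting the flips.** There are three cases for large $\kappa$.

1. If $b>w/4$, then $u(1-u)>1/144$. Equation (C1) gives $p\to0$ uniformly, so no atom flips.

2. If $b\le w/4$ and $u>1/2$, then $y=1-u\le1/72$ and $b^2\ge2\kappa y$. A flip requires $\sqrt{1-e^{-\pi\kappa y}}\le\sqrt y+\Delta$. This is impossible for $\kappa y\ge1$, and otherwise it forces $y=O(\kappa^{-2})$.

3. If $b\le w/4$ and $u\le1/2$, then $\sqrt p=e^{-\pi\kappa u(1-u)}+O(\kappa^{-1/2})$. Fix $0<\eta<1$ and set $u_\pm=(1\pm\eta)\ln\kappa/(2\pi\kappa)$. For $u\le u_-$, the exponential is at least $\kappa^{-(1-\eta)/2}$, so $p>u$. For $u\ge u_+$, we have $p=O(1/\kappa)<u$.

Thus $u_-^2\le W\le u_+^2+O(\kappa^{-2})$. Letting $\eta\to0$ proves Eq. (13). ∎

## Appendix D: Proof of Theorem 4(ii)

Fix $u_0\notin\{0,1/3,1\}$. Equation (15) with $|J_y|\le4$ shows that $J_z=4-6u_0+O(a)$ at all times. Introduce the slow time $\sigma=\tau/w$ and the energy

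$$\mathcal E=4\sigma m_z+3\,\mathbf e\cdot\mathbf n+\frac{2a}{w}m_y .$$

Equation (8) gives $d\mathcal E/d\sigma=4m_z$ exactly. Note also that $m_z=(1+\delta)e_z+\delta J_z$.

**Outer intervals.** We have $\mathcal E/\sigma=4m_z+O(1/|\sigma|)$ and $d(\mathcal E/\sigma)/d\sigma=O(\sigma^{-2})$. For fixed large $\Sigma$, it follows that $e_z$ changes by $O(1/\Sigma)+O(a)$ on each of the intervals $\sigma\le-\Sigma$ and $\sigma\ge\Sigma$.

**Reduced phase space.** Fix $J_z=4-6u_0$ and identify states that differ by a rotation about $z$. The excluded values of $u_0$ are those that would allow both moments to lie on the axis, so the result is a smooth sphere. Its coordinates are the relative azimuth $\phi$ and

$$e_z\in[-1,e_{\max}],\qquad e_{\max}=\min(1,6u_0-1),$$

with $n_z=(J_z+e_z)/3$ and invariant area element $de_z\,d\phi$.

At fixed $\sigma$ and $a=0$, the motion is generated by

$$\mathcal H_\sigma=4\sigma m_z+3(e_zn_z+e_\perp n_\perp\cos\phi).$$

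The poles of the sphere are not critical points, because one moment lies on the axis there and the other exerts a torque on it. Critical points therefore have $\sin\phi=0$. Differentiating with respect to $e_z$ gives $d^2(e_zn_z)/de_z^2=2/3$ and

$$\frac{d^2(e_\perp n_\perp)}{de_z^2}=-\frac{n_\perp}{e_\perp^3}-\frac{e_\perp}{9n_\perp^3}+\frac{2e_zn_z}{3e_\perp n_\perp}\le-\frac23\,\frac{1-e_zn_z}{e_\perp n_\perp}\le-\frac23 .$$

Equality in the two steps would require $e_\perp^2=3n_\perp^2$ and $\theta_e=\theta_n$, respectively, and these conditions are incompatible. Hence $\mathcal H_\sigma$ is strictly concave along $\phi=0$ and strictly convex along $\phi=\pi$. Its only critical points are one nondegenerate maximum and one nondegenerate minimum. Every other level set is a single periodic orbit, and the periods are bounded for $|\sigma|\le\Sigma$.

**Averaging.** Let $\bar m(\sigma,\mathcal E)$ be the time average of $m_z$ on the level set $\mathcal H_\sigma=\mathcal E$. In the fast time $w\tau$, the variable $\sigma$ drifts at the rate $w^{-2}$, and the transverse field is $2a/w$. Both tend to zero as $I\to\infty$. On any fixed window of fast time, the motion therefore converges uniformly to the flow of $\mathcal H_\sigma$.

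The functions $\mathcal E(\sigma)$ are uniformly Lipschitz, so any sequence of them has a subsequence converging uniformly on $[-\Sigma,\Sigma]$. Since the periods are bounded, taking long windows shows that every such limit satisfies $d\mathcal E/d\sigma=4\bar m(\sigma,\mathcal E)$.

Let $\mathcal S(\sigma,\mathcal E)$ be the area of $\{\mathcal H_\sigma\ge\mathcal E\}$. On regular levels, the coarea formula gives $\partial_\sigma\mathcal S=-4\bar m\,\partial_{\mathcal E}\mathcal S$. Thus $\mathcal S$ is locally constant along the limit wherever the level is regular. At the two extreme levels it equals zero or the total area, so by continuity it is constant throughout.

**Final state.** At $\sigma=-\Sigma$, the trajectory has $e_z=-1+O(1/\Sigma)$. Since $|3\,\mathbf e\cdot\mathbf n|\le3$, the region $\{\mathcal H_\sigma\ge\mathcal E\}$ lies within $O(1/\Sigma)$ of $e_z=-1$. Therefore $\mathcal S=O(1/\Sigma)$.

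At $\sigma=\Sigma$, the region contains all points whose $e_z$ exceeds that of the trajectory by more than a constant times $1/\Sigma$. The trajectory must then have $e_z=e_{\max}-O(1/\Sigma)$. Adding the outer interval, and letting $I\to\infty$ and then $\Sigma\to\infty$, we find

$$p\to\max(0,\,1-3u_0),\qquad u\to\max(0,\,u_0-\tfrac13).$$

In the limit, $p>u$ exactly when $u_0<1/3$, and $p>u_0$ exactly when $u_0<1/4$. Dominated convergence with the density $2u_0$ gives $1/9$ and $1/16$, respectively. ∎
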